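# A short proof of well-posedness for the linearized shallow water equations in a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Temam gave boundary conditions for the linearized inviscid shallow water equations in a rectangle, and a theorem that the resulting problem generates a contraction semigroup in each of five flow regimes. We prove this theorem using only integration along straight lines, one Fourier series computation, Neumann series and the Lumer–Phillips theorem. No adjoint problem, mollification or elliptic theory in polygons is needed. We also correct one point in the statement. In the elliptic–hyperbolic regime the original paper gives two descriptions of the domain and asserts that they agree. They differ by two dimensions. The theorem holds for the $H^1$ description and fails for the other.

## 1. Introduction

### 1.1. The theorem

Let $\Omega=(0,L_1)\times(0,L_2)$. Denote its open sides $x=0$, $x=L_1$, $y=0$, $y=L_2$ by $\Gamma_W,\Gamma_E,\Gamma_S,\Gamma_N$, and put
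$$\Gamma_-=\Gamma_W\cup\Gamma_S,\qquad \Gamma_+=\Gamma_E\cup\Gamma_N .$$
We write $n$ for the outer normal, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

Fix $u_0,v_0,\phi_0,g>0$ and $f\in\mathbb R$. The equations for $U=(u,v,\phi)$ are
$$U_t+\mathcal AU+BU=F,\qquad U(0)=U^0,\tag{1}$$
where
$$\mathcal AU=\begin{pmatrix}u_0u_x+v_0u_y+g\phi_x\\ u_0v_x+v_0v_y+g\phi_y\\ u_0\phi_x+v_0\phi_y+\phi_0(u_x+v_y)\end{pmatrix},\qquad BU=\begin{pmatrix}-fv\\ fu\\0\end{pmatrix}.$$
The energy space is $H=L^2(\Omega;\mathbb R^3)$, with inner product
$$\langle U,U'\rangle=\int_\Omega \Big(uu'+vv'+\frac g{\phi_0}\phi\phi'\Big).$$

Let $q^2=u_0^2+v_0^2$. As in [1], assume that none of $u_0^2$, $v_0^2$, $q^2$ equals $g\phi_0$. Define $\varepsilon=\pm1$ and $k>0$ by
$$\frac{q^2}{g\phi_0}-1=\varepsilon k^2 ,$$
so that $k<1$ when $\varepsilon=-1$. Introduce the new unknowns
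$$\xi=v_0u-u_0v,\qquad \eta=gk\phi,\qquad \zeta=u_0u+v_0v+g\phi .$$
This change of unknowns is invertible. The number $gk$ is called $\kappa_0$ or $\kappa_1$ in [1].

**Boundary conditions.** If $\varepsilon=1$ (the four fully hyperbolic regimes), they are
$$\begin{aligned}
\zeta&=0&&\text{on }\Gamma_-;\\
\xi+\eta&=0&&\text{on }\Gamma_W\cup\Gamma_S\ \text{ if }v_0^2>g\phi_0,\quad\text{on }\Gamma_W\cup\Gamma_N\ \text{ if }v_0^2<g\phi_0;\\
\xi-\eta&=0&&\text{on }\Gamma_W\cup\Gamma_S\ \text{ if }u_0^2>g\phi_0,\quad\text{on }\Gamma_E\cup\Gamma_S\ \text{ if }u_0^2<g\phi_0.
\end{aligned}\tag{2}$$
If $\varepsilon=-1$ (the elliptic–hyperbolic regime), they are
$$\zeta=\xi=0\ \text{ on }\Gamma_-,\qquad \eta=0\ \text{ on }\Gamma_+.\tag{3}$$
These are the conditions (5.1′)–(5.5′) of [1].

**Traces.** Boundary values are understood as in [1]. Suppose that $w$ and $M_1w_x+M_2w_y$ are in $L^2$, where $M_1,M_2$ are invertible constant matrices or nonzero scalars. Then $w_x\in L^2(0,L_1;H^{-1}(0,L_2))$. Hence $x\mapsto w(x,\cdot)$ is continuous from $[0,L_1]$ to $H^{-1}(0,L_2)$, and its endpoint values are the traces on $\Gamma_W$ and $\Gamma_E$. The other two sides are treated in the same way.

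These traces depend continuously on $w$ in the graph norm. They are the usual boundary values if $w$ is in $H^1$ or is continuous up to the open side. The construction applies to $\mathcal A$, whose coefficient matrices have determinants $u_0(u_0^2-g\phi_0)$ and $v_0(v_0^2-g\phi_0)$.

**The domain.** Put
$$D_{\max}=\{U\in H:\ \mathcal AU\in H,\ U\text{ satisfies (2) or (3), according to }\varepsilon\},$$
$$D=\begin{cases}D_{\max}&\text{if }\varepsilon=1,\\ \{U\in D_{\max}:\ \xi,\eta\in H^1(\Omega)\}&\text{if }\varepsilon=-1.\end{cases}$$
Let $A$ be $\mathcal A$ with domain $D$, and let $A_0=A+B$.

**Theorem 1** (cf. [1, Theorems 5.1 and 5.2]). *In all five regimes, $-A_0$ generates a strongly continuous contraction semigroup on $H$. Consequently, for every $t_*>0$:*

1. *If $U^0\in H$ and $F\in L^1(0,t_*;H)$, then (1) has a unique weak solution $U\in C([0,t_*];H)$, namely*
$$U(t)=e^{-tA_0}U^0+\int_0^te^{-(t-s)A_0}F(s)\,ds .$$
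2. *If $U^0\in D$ and $F,F_t\in L^1(0,t_*;H)$, then (1) has a unique strong solution $U\in C([0,t_*];D)\cap C^1([0,t_*];H)$.*

In [1] the domain is introduced as $D_{\max}$. For $\varepsilon=-1$ it is then identified with $D$ [1, Theorem 4.1], and the energy inequality is proved on $D$. That identification is incorrect, and the theorem is false in this regime if it is read with $D_{\max}$. The next result shows that Theorem 1 has the only possible domain.

**Theorem 2.**

1. *In all five regimes, $D$ consists exactly of the elements of $D_{\max}$ whose traces are square integrable.*
2. *$D$ is the only domain containing $D_{\max}\cap C^\infty(\overline\Omega)^3$ on which $-(\mathcal A+B)$ generates a strongly continuous semigroup.*
3. *If $\varepsilon=-1$, then $\dim(D_{\max}/D)=2$. In particular, $-(\mathcal A+B)$ with domain $D_{\max}$ is not a generator.*

The whole proof of Theorem 1 is in Sections 2 and 3. It does not use Theorem 2, which is proved in Section 4.

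### 1.2. Previous work and what is new

The proof in [1] shows that both $A$ and $A^*$ are nonnegative. In the hyperbolic regimes it proves density theorems by one-sided mollification and identifies the domain of $A^*$ case by case. In the remaining regime it passes to second-order mixed boundary problems on a parallelogram and invokes Grisvard's theory [3].

The most streamlined proof I know is in the same authors' sequel [2], which covers more general symmetric systems. It treats the hyperbolic and elliptic modes separately and avoids the adjoint for the elliptic mode. It still uses the density theorems and the adjoint for the hyperbolic modes, and it imports the elliptic analysis of [1], including the identification of the domains [2, Proposition 2.1].

Among related results, Halpern and Rauch [4] prove well-posedness at corners, in the class of solutions with square integrable traces, for strictly dissipative problems with elliptic generator. The operator $\mathcal A$ is not elliptic. Duru and Xu [5] treat the rotating shallow water equations in smooth domains.

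Our proof inverts the stationary operator directly.

- For a transport mode, the energy inequality is checked on the explicit solution. This removes the density theorems and the adjoint.
- For the elliptic mode, the boundary conditions (3) fit the quarter-wave sine and cosine bases of the rectangle. In these bases both $\partial_x+i\partial_y$ and $\partial_x-i\partial_y$ are visibly surjective isometries. The elliptic mode is a combination of the two with coefficients of different moduli, so a Neumann series inverts it. This is the main new step, and it replaces all the elliptic theory.

To my knowledge, Theorem 2 is also new.

The unknowns $\xi,\eta,\zeta$ and the splitting into modes are due to Huang and Temam. Integration along characteristics is classical. Combining an $L^2$ isometry with a Neumann series is the classical method for the Beltrami equation; see [6, Chapter V]. It is well known that corners can produce weak solutions that are not strong; see [7], and [8] for analogous singular functions of Dirac operators. No result of [1]–[8] is used in the proofs.

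## 2. Two model operators

**Lemma 3** (transport). *Let $T=a\partial_x+b\partial_y$ with $a,b$ real and nonzero. Let $D(T)$ be the set of real $w\in L^2(\Omega)$ with $Tw\in L^2(\Omega)$ whose traces vanish on the two sides where $(a,b)\cdot n<0$. Then $T:D(T)\to L^2(\Omega)$ is bijective with bounded inverse, and $(Tw,w)\ge0$ for $w\in D(T)$.*

*Proof.* After reflecting the rectangle we may assume $a,b>0$. Put $\ell=L_1/a$. For $G\in C_c^\infty(\Omega)$, extended by zero, let
$$w(x,y)=\int_0^\ell G(x-as,y-bs)\,ds .$$
This function is smooth, vanishes on $\Gamma_-$, and satisfies $Tw=G$ in $\Omega$. By Minkowski's inequality and the divergence theorem,
$$\|w\|\le\ell\|G\|,\qquad (G,w)=\frac a2\int_{\Gamma_E}w^2+\frac b2\int_{\Gamma_N}w^2\ge0.\tag{4}$$
Now approximate an arbitrary $G\in L^2$ by elements of $C_c^\infty(\Omega)$. The solutions converge in the graph norm. Their limit $w\in D(T)$ satisfies $Tw=G$, $\|w\|\le\ell\|G\|$ and $(G,w)\ge0$.

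It remains to show that $T$ is injective. If $Tw=0$, then, since $\Omega$ is convex, $w(x,y)=h(bx-ay)$ for some $h\in L^2_{\rm loc}(-aL_2,bL_1)$. By continuity of translations in $L^2_{\rm loc}$, the traces of $w$ on $\Gamma_W$ and $\Gamma_S$ are $h(-ay)$ and $h(bx)$. Both vanish, so $h=0$ almost everywhere. ∎

From now on let
$$X=u_0\partial_x+v_0\partial_y,\qquad Y=\frac1k\,(v_0\partial_x-u_0\partial_y),\qquad Z=X-iY,$$
$$V=\{w\in H^1(\Omega;\mathbb C):\ \operatorname{Re}w=0\text{ on }\Gamma_-,\ \operatorname{Im}w=0\text{ on }\Gamma_+\}.$$
By Poincaré's inequality, $V$ is a real Hilbert space with norm $\|\nabla w\|$. We also regard $L^2(\Omega;\mathbb C)$ as a real Hilbert space.

**Lemma 4** (elliptic mode). *Let $0<k<1$. Then $Z:V\to L^2(\Omega;\mathbb C)$ is an isomorphism, and $\operatorname{Re}\int_\Omega w\,Zw\ge0$ for $w\in V$.*

There is no complex conjugate in this integral.

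*Proof.* We first show that $C_\pm=\partial_x\pm i\partial_y$ are both isometries of $V$ onto $L^2(\Omega;\mathbb C)$.

Let $\mu$ range over $\frac\pi{L_1}\{\frac12,\frac32,\dots\}$ and $\nu$ over $\frac\pi{L_2}\{\frac12,\frac32,\dots\}$. Denote by $e^{ss},e^{cc},e^{cs},e^{sc}$ the functions
$$\sin\mu x\,\sin\nu y,\qquad \cos\mu x\,\cos\nu y,\qquad \cos\mu x\,\sin\nu y,\qquad \sin\mu x\,\cos\nu y,$$
each multiplied by $2/\sqrt{L_1L_2}$. As $(\mu,\nu)$ varies, each of the four families is an orthonormal basis of $L^2(\Omega;\mathbb R)$.

Let $w=\xi+i\eta\in V$, and put $p=(\xi,e^{ss})$ and $r=(\eta,e^{cc})$. In each variable, $\xi$ and the sines vanish at the left endpoint, while $\eta$ and the cosines vanish at the right endpoint. So the following integrations by parts have no boundary terms:
$$(\xi_x,e^{cs})=\mu p,\qquad(\xi_y,e^{sc})=\nu p,\qquad(\eta_x,e^{sc})=-\mu r,\qquad(\eta_y,e^{cs})=-\nu r .$$
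Since $C_\pm w=(\xi_x\mp\eta_y)+i(\eta_x\pm\xi_y)$, we obtain
$$C_\pm w=\sum_{\mu,\nu}\big[(\mu p\pm\nu r)\,e^{cs}+i(\pm\nu p-\mu r)\,e^{sc}\big].\tag{5}$$
Parseval's identity gives
$$\|C_\pm w\|^2=\sum_{\mu,\nu}(\mu^2+\nu^2)(p^2+r^2)=\|\nabla w\|^2 .$$
Thus $C_\pm$ are isometries, and their ranges are closed. Every finite sum $\sum(p\,e^{ss}+ir\,e^{cc})$ with real coefficients lies in $V$, and each $2\times2$ block in (5) has determinant $-(\mu^2+\nu^2)\neq0$. So the ranges contain every $e^{cs}$ and every $ie^{sc}$. Hence $C_\pm$ are onto.

Next put $c=u_0+iv_0$. Then $\bar c\,C_+=X-ikY$ and $c\,C_-=X+ikY$, so
$$2kZ=(1+k)\,\bar c\,C_+-(1-k)\,c\,C_-=(1+k)\,\bar c\,\Big(I-\frac{1-k}{1+k}\,\frac c{\bar c}\,C_-C_+^{-1}\Big)C_+ .$$
The operator subtracted from $I$ has norm $\frac{1-k}{1+k}<1$. By the Neumann series, $Z$ is an isomorphism.

Finally, $w^2$ is real on $\partial\Omega$. It equals $-\eta^2$ on $\Gamma_-$, where $(u_0,v_0)\cdot n<0$, and $\xi^2$ on $\Gamma_+$, where $(u_0,v_0)\cdot n>0$. Green's formula in $H^1$ therefore gives
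$$\operatorname{Re}\int_\Omega w\,Zw=\frac12\operatorname{Re}\int_\Omega Z(w^2)=\frac12\int_{\partial\Omega}\big((u_0,v_0)\cdot n\big)\,w^2\ge0 .\qquad∎$$

## 3. Proof of Theorem 1

**Step 1: change of unknowns.** Let $U\in H$, and write $\mathcal AU=(G_1,G_2,G_3)$ in the sense of distributions. Then
$$\begin{aligned}
X\zeta&=u_0G_1+v_0G_2,\\
X\xi+Y\eta&=v_0G_1-u_0G_2,\\
Y\xi+\varepsilon X\eta&=\frac1k\Big(\frac{q^2}{\phi_0}G_3-u_0G_1-v_0G_2\Big).
\end{aligned}\tag{6}$$
The first two lines are immediate. For the third, add the identities
$$kY\xi=q^2(u_x+v_y)-X(u_0u+v_0v),\qquad k\varepsilon X\eta=\Big(\frac{q^2}{\phi_0}-g\Big)X\phi,$$
and use the first line.

The right side of (6) is an invertible constant matrix applied to $\mathcal AU$. So $\mathcal AU\in H$ if and only if the three left sides are in $L^2$. In that case, multiply the three lines by $\zeta,\xi,\eta$ and add. The right sides sum to $q^2(uG_1+vG_2+\frac g{\phi_0}\phi G_3)$. Hence
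$$q^2\langle\mathcal AU,U\rangle=(X\zeta,\zeta)+J,\qquad J=(X\xi+Y\eta,\xi)+(Y\xi+\varepsilon X\eta,\eta).\tag{7}$$

**Step 2: $A:D\to H$ is bijective with bounded inverse, and $\langle AU,U\rangle\ge0$.**

*Case $\varepsilon=1$.* Put $w_\pm=\xi\pm\eta$ and
$$T_\pm=X\pm Y=\Big(u_0\pm\frac{v_0}k\Big)\partial_x+\Big(v_0\mp\frac{u_0}k\Big)\partial_y .$$
The sum and difference of the last two left sides of (6) are $T_+w_+$ and $T_-w_-$, and
$$2J=(T_+w_+,w_+)+(T_-w_-,w_-).$$
The signs of the coefficients of $T_\pm$ are determined by
$$k^2u_0^2-v_0^2=\frac{q^2}{g\phi_0}(u_0^2-g\phi_0),\qquad k^2v_0^2-u_0^2=\frac{q^2}{g\phi_0}(v_0^2-g\phi_0).$$
So no coefficient vanishes, and (2) lists exactly the boundary conditions of Lemma 3 for $X$, $T_+$ and $T_-$. Thus $U\in D$ if and only if $\zeta\in D(X)$ and $w_\pm\in D(T_\pm)$. The claim follows from (6), (7) and Lemma 3.

*Case $\varepsilon=-1$.* Put $w=\xi+i\eta$. Then
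$$Zw=(X\xi+Y\eta)-i(Y\xi-X\eta),\qquad J=\operatorname{Re}\int_\Omega w\,Zw .$$
By (3), $U\in D$ if and only if $\zeta\in D(X)$ and $w\in V$. The claim follows from (6), (7) and Lemmas 3 and 4.

**Step 3: generation.** We use the Lumer–Phillips theorem [9, §1.4]:

> If $L$ is densely defined on a Hilbert space, $\langle LU,U\rangle\ge0$ on its domain, and $\lambda+L$ is onto for some $\lambda>0$, then $-L$ generates a contraction semigroup. In particular, $\lambda+L$ has an inverse of norm at most $1/\lambda$ for every $\lambda>0$.

The domain $D$ contains $C_c^\infty(\Omega)^3$, so it is dense. For small $\lambda>0$, the operator $\lambda+A=(I+\lambda A^{-1})A$ is onto. So the theorem applies to $A$.

The operator $B$ is bounded and $\langle BU,U\rangle=0$. For $\lambda>\|B\|$, the operator
$$\lambda+A_0=\big(I+B(\lambda+A)^{-1}\big)(\lambda+A)$$
is onto. So the theorem applies to $A_0$.

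Assertions 1 and 2 of Theorem 1 hold for the generator of any strongly continuous semigroup; see [10] for the first and [11, §VI.7] for the second. ∎

## 4. The domain: proof of Theorem 2

### Part 2

Functions smooth on $\overline\Omega$ are dense in $D(T)$ for the graph norm, by the construction in Lemma 3. The finite sums in Lemma 4 are dense in $V$, because their images under the isometry $C_+$ are dense. By Step 2 above, $D_{\max}\cap C^\infty(\overline\Omega)^3$ is therefore dense in $D$ for the graph norm.

Suppose that $-(\mathcal A+B)$ is a generator on a domain $D'$ containing these functions. Generators are closed, so $D'\supset D$. For large $\lambda$, the operator $\lambda+\mathcal A+B$ is injective on $D'$ and already maps $D$ onto $H$. Hence $D'=D$.

### Parts 1 and 3

Applying (4) to differences shows that the traces of the approximations in Lemma 3 converge in $L^2(\partial\Omega)$. So elements of $D(T)$ have square integrable traces. The same is true for $V$, and hence for $D$. This settles the case $\varepsilon=1$.

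Let $\varepsilon=-1$. Let $K$ be the real space of all $w\in L^2(\Omega;\mathbb C)$ with $Zw=0$ whose traces are imaginary on $\Gamma_-$ and real on $\Gamma_+$. By (6) and Lemma 4,
$$U\in D_{\max}\iff \zeta\in D(X)\ \text{ and }\ \xi+i\eta\in V\oplus K .$$
It suffices to show that $\dim K=2$ and that no nonzero element of $K$ has square integrable traces.

**A holomorphic coordinate.** Put
$$z=(u_0-ikv_0)\,x+(v_0+iku_0)\,y .$$
Then $Zz=0$ and $Z\bar z=2q^2$, so $Zw=0$ means that $w$ is holomorphic in $z$. The map $(x,y)\mapsto z$ has determinant $kq^2>0$ and takes $\Omega$ onto a parallelogram $\Pi$. We keep the names of the sides.

The edge directions $u_0-ikv_0$ and $v_0+iku_0$ have scalar product $u_0v_0(1-k^2)>0$. So the angle of $\Pi$ at the origin is acute. At the images $P$ of $(L_1,0)$ and $Q$ of $(0,L_2)$, where the boundary condition changes, the angle $\omega$ is therefore obtuse. Hence
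$$\gamma:=\frac{\pi}{2\omega}\in\Big(\frac12,1\Big).\tag{8}$$

**Behaviour on the sides.** Every $w\in K$ extends holomorphically across the open sides. Indeed, after a rigid motion of the $z$-plane and possibly multiplication of $w$ by $i$, the side lies on the real axis and the trace is real. Extend $w$ locally by $w(\bar z)=\overline{w(z)}$. The extension is in $L^2$ and has the same distributional limit on the axis from above and from below. Its $\bar\partial$-derivative is a multiple of the jump across the axis, so it vanishes. By Weyl's lemma the extension is holomorphic.

**Behaviour at the vertices.** At a vertex $z_0$ of angle $\alpha<\pi$, use the coordinate
$$s=\big(e^{-i\theta}(z-z_0)\big)^{\pi/(2\alpha)},$$
with $\theta$ chosen so that the corner becomes a quarter disc in the first quadrant. Reflection in the two axes extends $w\in K$ to a holomorphic function $\sum_m c_ms^m$ on a punctured disc. It is even if the two sides carry the same boundary condition, and odd otherwise.

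The area element in $z$ is a constant times $|s|^{4\alpha/\pi-2}$ times the area element in $s$. So $w\in L^2(\Pi)$ and Parseval's identity on circles give, for some $\delta>0$,
$$\sum_m|c_m|^2\int_0^\delta\rho^{\,2m+4\alpha/\pi-1}\,d\rho<\infty .$$
Since $\alpha<\pi$, this forces $c_m=0$ for $m\le-2$. Thus $w$ is continuous on $\overline\Pi\setminus\{P,Q\}$, and at each of $P$ and $Q$
$$w=c_{-1}s^{-1}+O(|s|).\tag{9}$$
The boundary condition on the radius $s>0$ confines $c_{-1}$ to a fixed real line, either $\mathbb R$ or $i\mathbb R$.

**Two singular solutions.** By the theorems of Riemann and Carathéodory, there is a conformal map $\Phi$ of $\Pi$ onto the open first quadrant that extends to a homeomorphism of the closures in the Riemann sphere, with $\Phi(P)=0$ and $\Phi(Q)=\infty$. As it preserves orientation, $\Phi$ is real on $\Gamma_+$ and imaginary on $\Gamma_-$. The same holds for $1/\Phi$.

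Near $P$, the reflected function $\Phi$ sends the four quarter discs in the $s$-plane injectively into four different quadrants. So it has a simple zero at $s=0$. The same argument applies to $1/\Phi$ near $Q$. Hence, in the coordinate $s$, the function $\Phi$ has a simple pole at $Q$ and $1/\Phi$ has a simple pole at $P$. That is,
$$|\Phi|\asymp|z-Q|^{-\gamma}\ \text{ near }Q,\qquad |1/\Phi|\asymp|z-P|^{-\gamma}\ \text{ near }P .$$
Each function is continuous on the rest of $\overline\Pi$.

Now use (8). Since $\gamma<1$, both functions are in $L^2(\Pi)$, so both belong to $K$. Since $\gamma>\frac12$ and the poles are at different vertices, no nontrivial linear combination of them is square integrable on $\partial\Pi$.

**There are no others.** Let $w\in K$. By (9) there are real numbers $a,b$ such that $h=w-a\Phi-b/\Phi$ is continuous on $\overline\Pi$. The harmonic function $\operatorname{Im}(h^2)$ vanishes on $\partial\Pi$, hence on $\Pi$. So $h$ is constant. It is real on $\Gamma_+$ and imaginary on $\Gamma_-$, so $h=0$. Therefore
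$$K=\mathbb R\,\Phi\oplus\mathbb R\,(1/\Phi),$$
which completes the proof. ∎

**Remark.** The function $\Phi$ is analytic up to each open side and satisfies the boundary conditions pointwise there, yet it is not in $H^1$. The gap in [1] is in the last paragraph of the proof of Proposition 4.1, where a uniqueness theorem for $H^1$ solutions is applied to a solution known only to lie in $L^2$. By Theorems 1 and 2, the main theorems of [1] hold exactly as written once the traces are required to be square integrable. That requirement is automatic in the four hyperbolic regimes.
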